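\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Betti}{\mathrm{Betti}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aff}{\mathrm{Aff}}
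\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Betti rank and Betti strata via complex flat sections]{Betti rank and Betti strata of normal functions\\ via complex flat sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhang recently showed that the Betti strata of an admissible normal function of weight $-1$ are Zariski closed, and expressed its Betti rank in terms of normal subgroups of the Mumford--Tate group. Their proof relies on mixed Ax--Schanuel, geometric Zilber--Pink, and the o-minimal theory of period maps.

In this note, we give a short proof of both theorems from classical Hodge theory. The main point is that the Betti strata do not change when real flat sections are replaced by complex ones. Each stratum is therefore the projection of an algebraic variety. As an application, the Betti strata of a family of cycles over a number field are defined over that field, as Gao and Zhang conjectured.
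\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: heights of cycles and the Betti map}
A family of homologically trivial cycles gives a normal function, which is a section of a family of compact tori. Writing this section in flat real coordinates yields the Betti map. Its rank and its fibers are the geometric input to the work of Gao and Zhang \cite{GZ1} on the Beilinson--Bloch heights of the Gross--Schoen and Ceresa cycles.

For abelian schemes, the rank was determined by Gao \cite{Ga2}, following work of Andr\'e, Corvaja and Zannier \cite{ACZ}. For the Ceresa cycle it was computed in \cite{GZ1} and, by degeneration, by Hain \cite{Ha}. Arbitrary admissible normal functions of weight $-1$ were then treated in \cite{GZ2}.

\emph{Our aim is to reprove the two main theorems of \cite{GZ2}, in the same generality, by a short and direct argument.}

\subsection{Setup and main results}\label{SubsectionResults}
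Let $\BV_\BZ$ be a polarizable variation of Hodge structures (VHS) of weight $-1$ on a complex quasi-projective variety $S$, with intermediate Jacobian $\sJ(\BV_\BZ)\to S$. Fix an admissible normal function $\nu\colon S\to\sJ(\BV_\BZ)$. It corresponds to an extension
\begin{equation}\label{EqExtension}
0\longrightarrow \BV_\BZ\longrightarrow \BE_\BZ\overset{\epsilon}{\longrightarrow}\BZ(0)\longrightarrow 0
\end{equation}
of admissible variations of mixed Hodge structures (VMHS).\footnote{When $S$ is singular, we use only that the Hodge filtration is holomorphic and that \eqref{EqExtension} restricts to an admissible VMHS on each smooth locally closed subvariety.} Write $(\sE,\nabla)$ for the flat bundle $\BE_\BZ\otimes\sO_S$ and $\sF^\bullet$ for its Hodge filtration. As a family of real tori, $\sJ(\BV_\BZ)$ is $\BV_\BR/\BV_\BZ$. The local sections of $\BV_\BR$ thus trace out a foliation of $\sJ(\BV_\BZ)$ with complex leaves, the \emph{Betti foliation}.

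\subsubsection{Betti strata}
Let $\mathcal L_x$ be the germ at $x$ of the leaf through $x$. The \emph{Betti strata} are the sets
\[
S^{\Betti}(t):=\{s\in S(\BC):\ \dim_{\nu(s)}(\nu(S)\cap\mathcal L_{\nu(s)})\ge t\},\qquad t\ge 0.
\]

\begin{thm}[{\cite[Thm.~1.1]{GZ2}}]\label{ThmStrata}
All the sets $S^{\Betti}(t)$ are Zariski closed in $S$.
\end{thm}

We deduce this from the following description. For a smooth irreducible locally closed subvariety $Y\subseteq S$, let $V_Y$ be the unipotent radical of the connected algebraic monodromy group of $\BE_\BQ|_Y$.

\begin{thm}\label{ThmDescription}
Assume that $S$ is smooth. For $s\in S(\BC)$ and $t\ge0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $s\in S^{\Betti}(t)$.
\item[(b)] There is a flat section $a$ of $\sE$ near $s$, with $\epsilon(a)=1$, which lies in $\sF^0$ along an analytic germ at $s$ of dimension $\ge t$.
\item[(c)] $s$ lies in the closure of some $Y$ as above with $\dim Y-\frac12\dim_\BQ V_Y\ge t$.
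\end{enumerate}
\end{thm}

Condition (a) is condition (b) with $a$ required to be real. Once this requirement is dropped, only the algebraic data $(\sE,\nabla,\sF^0,\epsilon)$ are involved, and (b) defines a constructible set. On the other hand, (a) defines a set which is closed in the classical topology. Theorem~\ref{ThmStrata} follows. The same description proves the rationality conjecture \cite[Conj.~7.1]{GZ2}; see Corollary~\ref{CorRationality}.

\subsubsection{Betti rank}
Suppose now that $S$ is smooth and irreducible. Projecting $\rd\nu_s$ along the Betti foliation gives a $\BC$-linear map $\nu_{\Betti,s}$ from $T_sS$ to the tangent space of the torus $\sJ(\BV_\BZ)_s$. The \emph{Betti rank} $r(\nu)$ is the largest rank of these maps.

Let $\bG$ be the generic Mumford--Tate group of $\BE_\BQ$, let $V$ be its unipotent radical, and let $\varphi\colon S\to\Gamma\bs\sD$ be the period map. For a normal $\BQ$-subgroup $N$ of $\bG$, let $\varphi_{/N}\colon S\to\Gamma_{/N}\bs(\sD/N)$ be the quotient period map (see \S\ref{SubsectionPeriod}).

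\begin{thm}[{\cite[Thm.~1.2]{GZ2}}]\label{ThmRank}
With $N$ ranging over the normal $\BQ$-subgroups of $\bG$, we have
\[
r(\nu)=\min_N\Big(\dim\varphi_{/N}(S)+\frac12\dim_\BQ(V\cap N)\Big).
\]
\end{thm}

\subsubsection{Comparison with earlier proofs}
The proof in \cite{GZ2} follows \cite{Ga2}. It uses mixed Ax--Schanuel \cite{Ch1,GK}, the geometric Zilber--Pink theorem of Baldi--Urbanik \cite{BU}, the definability of mixed period maps \cite{BBKT} together with definable Chow, and the algebraicity of period images \cite{BBT}. For semiabelian schemes, Nguyen-Dang \cite{ND} has since derived a rank formula directly from mixed Ax--Schanuel (compare \cite[\S9]{Ga1}), and the closedness of the strata from results of \cite{BU}.

We use none of these results. From Hodge theory we need the three classical theorems stated in \S\ref{SubsectionClassical}. The equivalence of (a) and (b), which to our knowledge is new in this generality, removes the need for any finiteness statement about weakly special subvarieties. What remains of functional transcendence is one inequality, Proposition~\ref{PropCodim}, which we prove in full.

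Several ideas come from elsewhere. Steps~1 and~2 in the proof of Proposition~\ref{PropCodim} adapt the method of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}, which goes back to Ax \cite{Ax} and was applied to Hodge theory in \cite{Ch2,BT,BU}. The group-theoretic fact proved in Step~2 is a case of \cite[Lem.~3.3]{Ch2}. Lemma~\ref{LemmaFixedPart} is the argument behind the normality theorem of Deligne and Andr\'e \cite{An}. Lemma~\ref{LemmaTt} is the analogue of a result of Klingler--Otwinowska \cite{KO} for pure variations. Passing from real to complex parameters is already used in \cite{ACZ} for the generic rank. Finally, for an abelian scheme over a curve, the implication (b)$\Rightarrow$(a) is a form of Manin's theorem of the kernel.

\subsection{Organization of the paper}
In \S\ref{SectionReview} we set up the Betti map and list the results that we quote. In \S\ref{SectionMonodromy} we prove the key inequality. The three theorems above are proved in \S\ref{SectionProofs}, and \S\ref{SectionArithmetic} treats fields of definition.

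\section{Quick review of Betti maps and period maps}\label{SectionReview}
This section fixes notation. Topological terms refer to the classical topology unless preceded by ``Zariski''. A \emph{chart} is a non-empty, connected and simply connected open subset. Submanifolds are locally closed. We often use the following consequence of the identity theorem: a connected complex submanifold $C$ of an algebraic variety has irreducible Zariski closure, and this closure does not change if $C$ is shrunk to a non-empty open subset.

\subsection{The Betti map}\label{SubsectionBetti}
On a chart $U\subseteq S$, identify all fibers of $\BE_\BQ$ with $E:=H^0(U,\BE_\BQ)$, and write $F^0_s\subseteq E_\BC$ for the fiber of $\sF^0$ at $s$. Put
\[
V_0:=\ker\epsilon\subseteq E,\qquad A:=\epsilon^{-1}(1)\subseteq E.
\]
The stabilizer of $\epsilon$ in $\GL(E)$ is the group $\Aff(A)$ of affine transformations of $A$. We view $V_0$ as its subgroup of translations, with $v$ acting on $E$ by $x\mapsto x+\epsilon(x)v$. For $a\in A_\BC$, consider the complex analytic set
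\[
U_a:=\{s\in U:\ a\in F^0_s\}.
\]

Since $V_0$ has weight $-1$, the space $V_{0,\BC}$ is the direct sum of $F^0_s\cap V_{0,\BC}$ and its conjugate. Hence the affine subspace $F^0_s\cap A_\BC$ meets its conjugate in exactly one point $b(s)$, and
\begin{equation}\label{EqRealPoints}
F^0_s\cap V_{0,\BR}=0,\qquad F^0_s\cap A_\BR=\{b(s)\}.
\end{equation}
The real-analytic map $b\colon U\to A_\BR$ is the \emph{Betti map}. Its fiber over $a\in A_\BR$ is $U_a$. If $a_0\in A$ is integral, then $\nu(s)$ is the class of $a_0-b(s)$ in $V_{0,\BR}/V_{0,\BZ}$; this is how $\nu$ is recovered from \eqref{EqExtension}. Therefore
\begin{equation}\label{EqStrataLocal}
S^{\Betti}(t)\cap U=\{s\in U:\ \dim_sU_{b(s)}\ge t\}.
\end{equation}
If $S$ is smooth and irreducible, then also $\ker\rd b_s=\ker\nu_{\Betti,s}$. By real-analyticity we get, on any chart,
\begin{equation}\label{EqRankLocal}
2r(\nu)=\max_{s\in U}\ \rk_\BR\rd b_s .
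\end{equation}

\subsection{The period map and its quotients}\label{SubsectionPeriod}
Let $S$ be smooth and irreducible. The real mixed Hodge structure at $s\in U$ is the direct sum of the pure structures $V_{0,\BR}$ and $\BR\, b(s)$. So it is given by a homomorphism $h_s\colon\BS\to\Aff(A)_\BR$ from the Deligne torus, which depends real-analytically on $s$. The Mumford--Tate group at $s$ is the smallest $\BQ$-subgroup through which $h_s$ factors. It is contained in $\bG$, and equals $\bG$ outside a countable union of proper closed real-analytic subsets of $U$. By polarizability $\bG/(\bG\cap V_0)$ is reductive, so $V=\bG\cap V_0$.

For a $\BQ$-subgroup $N\subseteq\Aff(A)$, write $h_s\equiv h_{s'}\pmod N$ if $h_{s'}(z)^{-1}h_s(z)\in N(\BR)$ for all $z\in\BS(\BR)=\BC^\times$. The element $h_s(-1)$ is the reflection of $A_\BR$ in the point $b(s)$. Thus $h_{s'}(-1)^{-1}h_s(-1)$ is the translation by $2(b(s')-b(s))$, and
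\begin{equation}\label{EqReflection}
h_s\equiv h_{s'}\pmod N\quad\Longrightarrow\quad b(s')-b(s)\in(V_0\cap N)_\BR .
\end{equation}

The domain $\sD$ is the $\bG(\BR)^+$-conjugacy class containing all the $h_s$. For $N\lhd\bG$, the quotient $\sD/N$ is the conjugacy class of the induced homomorphisms $\BS\to(\bG/N)_\BR$; see \cite[\S5]{GK}. On $U$, the map $\varphi_{/N}$ lifts to the holomorphic map
\[
\widetilde\varphi_{/N}\colon U\longrightarrow\sD/N,\qquad s\longmapsto h_s\bmod N,
\]
and $\dim\varphi_{/N}(S)$ is the maximal rank of its differential.\footnote{In \cite{GZ2} the fibers of $\sD\to\sD/N$ are described as $N(\BR)^+$-orbits. These orbits are open in the congruence classes modulo $N$, because the $\BS$-invariants of $\Lie\bG_\BR$ surject onto those of $\Lie(\bG/N)_\BR$. So both descriptions give the same $\dim\varphi_{/N}(S)$.}

\subsection{Three classical theorems}\label{SubsectionClassical}
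Admissible VMHS are stable under pullbacks, direct sums, duals and tensor products \cite{SZ,Ka}. On a smooth irreducible quasi-projective variety, the following hold.
\begin{enumerate}
\item[(H1)] \emph{Algebraicity.} A flat holomorphic bundle has a unique algebraic structure for which the connection is algebraic with regular singularities. This structure is compatible with the operations above, and global flat sections are algebraic \cite[II.5.9]{De1}. For an admissible VMHS, the Hodge filtration consists of algebraic subbundles \cite[(4.13)]{Sc}, \cite[\S1]{Ka}.
\item[(H2)] \emph{Semisimplicity.} The connected algebraic monodromy group of a polarizable integral VHS is semisimple \cite[4.2.9]{De2}, \cite[\S7]{Sc}.
\item[(H3)] \emph{Fixed part.} The global flat sections of an admissible VMHS carry a mixed Hodge structure for which evaluation at each point is a morphism \cite[(4.19)]{SZ}; see also \cite{An}.
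\end{enumerate}

\section{Monodromy and a codimension bound}\label{SectionMonodromy}
The purpose of this section is to prove Proposition~\ref{PropCodim}. Let $Y$ be a smooth irreducible quasi-projective variety with an admissible normal function. Fix a chart $U\subseteq Y$ and use the notation of \S\ref{SectionReview} for $Y$.

\subsection{The monodromy group}
Let $\bH=\bH_Y\subseteq\Aff(A)$ be the identity component of the Zariski closure of the monodromy group. By (H2), the group $\bH/(\bH\cap V_0)$ is semisimple. So $V_Y=\bH\cap V_0$, and
\begin{equation}\label{EqAbelianization}
\bH/[\bH,\bH]\ \text{ is a quotient of the vector group } V_Y .
\end{equation}
By a theorem of Chevalley \cite[Prop.~3.1]{De3}, $\bH$ is the stabilizer in $\GL(E)$ of a line in a finite direct sum $E'$ of spaces $E^{\otimes m}\otimes (E^\vee)^{\otimes n}$. By \eqref{EqAbelianization}, $\bH$ has no non-trivial character. Hence
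\begin{equation}\label{EqTensor}
\bH=\{g\in\GL(E):\ g\tau=\tau\}\qquad\text{for some }\tau\in E'.
\end{equation}

In the two proofs below we may replace $Y$ by a connected finite \'etale cover: the chart $U$ lifts, $\bH$ is unchanged, and a Zariski dense subset of $Y$ contained in $U$ lifts to a Zariski dense subset. So \emph{we assume that the monodromy group is a Zariski dense subgroup of $\bH$}.

\begin{lemma}\label{LemmaFixedPart}
For all $y,y'\in U$, the group $h_y(\BC^\times)$ normalizes $\bH$, and $h_y\equiv h_{y'}\pmod{\bH}$.
\end{lemma}
\begin{proof}
Let $K\subseteq E'$ be the space of $\bH$-invariants. By \eqref{EqTensor}, $\bH$ is the pointwise stabilizer of $K$ in $\GL(E)$. Now $K$ is the space of global flat sections of an admissible VMHS with fiber $E'$. By (H3), it is a mixed Hodge substructure at each $y$, and the induced structure does not depend on $y$. By functoriality of the Deligne bigrading, $h_y(z)$ preserves $K_\BR$, and its restriction to $K_\BR$ does not depend on $y$. Both claims follow.
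\end{proof}

\subsection{The codimension bound}
In the next statement, $a$ need not be real.

\begin{prop}\label{PropCodim}
Let $a\in A_\BC$, and let $C\subseteq U_a$ be a connected complex submanifold which is Zariski dense in $Y$. Then
\[
\dim Y-\dim C\ \ge\ \frac12\dim_\BQ V_Y .
\]
\end{prop}
\begin{proof}
The tensor $\tau$ extends to a global flat section $y\mapsto\tau_y$, which is algebraic by (H1). So the bundle of frames
\[
P:=\{(y,p):\ y\in Y,\ \ p\colon E_\BC\xrightarrow{\sim}\sE_y,\ \ p(\tau)=\tau_y\}
\]
is an algebraic variety, and it carries the algebraic $1$-form $\omega:=p^{-1}\nabla p$. Over $U$, the flat trivialization identifies $P$ with $U\times\bH(\BC)$ and $\omega$ with $g^{-1}\rd g$, where $g$ is the second coordinate. In particular $\omega$ takes values in $\fh:=\Lie\bH(\BC)$.

The Zariski closure of $C\times\{1\}$ in $P$ is irreducible and dominates $Y$. Choose a smooth Zariski open dense subset $W$ of it on which $\omega\colon T_wW\to\fh$ has constant rank. After shrinking $C$, the set $C\times\{1\}$ is contained and Zariski dense in $W$. Fix $w_0=(y_0,1)\in C\times\{1\}$.

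\smallskip
\emph{Step 1. The space $\omega(T_wW)$ is a Lie subalgebra $\fl\subseteq\fh$ independent of $w\in W$.}

By the constant rank theorem, $g$ maps a neighborhood $B$ of $w_0$ in $W$ submersively onto a complex submanifold $R$ of $\bH(\BC)$. For $w\in B$ we then have
\[
\omega(T_wW)=g(w)^{-1}\,T_{g(w)}R .
\]
This equals $\fl:=T_1R$ on $B\cap(C\times\{1\})$, which is Zariski dense in $W$. The map $w\mapsto\omega(T_wW)$ is a morphism from $W$ to a Grassmannian, so it is constant. It follows that the left-invariant vector fields defined by $\fl$ are tangent to $R$. So are their brackets, and thus $[\fl,\fl]\subseteq\fl$.

\smallskip
\emph{Step 2. We have $\fl=\fh$.}

Let $L\subseteq\bH(\BC)$ be the connected complex Lie subgroup, not necessarily closed, with Lie algebra $\fl$. Continue $g$ analytically along a smooth path in $W$ starting at $w_0$. It starts at $1$ and satisfies $g^{-1}\rd g\in\fl$, so it stays in $L$. If the path is a loop, the final value of $g$ is the inverse of the monodromy along the projected loop in $Y$. Now the image of $\pi_1(W)\to\pi_1(Y)$ has finite index. Indeed, over a Zariski open dense $Y'\subseteq Y$ the map $W\to Y$ is a topological fibration whose fibers have finitely many components, and $\pi_1(Y')\to\pi_1(Y)$ is onto. So $L$ contains a finite index subgroup of the monodromy group, and is Zariski dense in $\bH_\BC$.

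The adjoint action of $L$ preserves $\fl$. By density so does that of $\bH_\BC$, that is, $[\fl,\fh]\subseteq\fl$. Then $L$ acts trivially on $\fh/\fl$. By density so does $\bH_\BC$, that is, $[\fh,\fh]\subseteq\fl$. In view of \eqref{EqAbelianization}, $L$ is the preimage of a complex linear subspace of the vector group $(\bH/[\bH,\bH])(\BC)$. So $L$ is Zariski closed, and $L=\bH(\BC)$.

\smallskip
\emph{Step 3. Conclusion.}

The condition $p(a)\in\sF^0_y$ is Zariski closed on $P$ by (H1). It holds on $C\times\{1\}$, hence on $W$. In other words, the holomorphic section $(y,g)\mapsto ga\bmod F^0_y$ of the pullback of $\sE/\sF^0$ to $U\times\bH(\BC)$ vanishes along $W$. Its derivative at $w_0$ has the form
\[
T_{y_0}Y\oplus\fh\longrightarrow E_\BC/F^0_{y_0},\qquad(\xi,X)\longmapsto\delta(\xi)+Xa,
\]
for a $\BC$-linear map $\delta$, and it vanishes on $T_{w_0}W$.

Since $T_{w_0}W$ contains $T_{y_0}C\oplus0$, the map $\delta$ kills $T_{y_0}C$. Since $T_{w_0}W$ surjects onto $\fh$ by Step~2, the image of $\delta$ contains the class of $Xa$ for every $X\in\fh$. If $X$ is the infinitesimal translation by $v\in V_{Y,\BR}$, then $Xa=v$. As $V_{Y,\BR}$ injects into $E_\BC/F^0_{y_0}$ by \eqref{EqRealPoints}, we obtain
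\[
\dim_\BQ V_Y\le 2\rk_\BC\delta\le 2(\dim Y-\dim C).\qedhere
\]
\end{proof}

\section{The rank formula and the algebraicity of the strata}\label{SectionProofs}
We now prove the theorems of \S\ref{SubsectionResults}. In each case we apply \S\ref{SectionMonodromy} to the smooth locus of the Zariski closure of a piece of some $U_a$.

\subsection{The Betti rank}
\begin{proof}[Proof of Theorem~\ref{ThmRank}]
Fix a chart $U\subseteq S$. The group $\bG$ has only countably many $\BQ$-subgroups. So there is a countable union $\Sigma$ of proper closed real-analytic subsets of $U$ such that, at each $s\notin\Sigma$, the Mumford--Tate group is $\bG$, and $b$ and all the maps $\widetilde\varphi_{/N}$ have maximal rank. Take $s\in U\setminus\Sigma$.

Let $N\lhd\bG$. Near $s$, the fiber of $\widetilde\varphi_{/N}$ through $s$ is a submanifold of real codimension $2\dim\varphi_{/N}(S)$. By \eqref{EqReflection}, $b$ maps it into $b(s)+(V\cap N)_\BR$. Hence
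\[
2r(\nu)=\rk_\BR\rd b_s\le2\dim\varphi_{/N}(S)+\dim_\BQ(V\cap N).
\]

It remains to find one $N$ for which the opposite inequality holds. Near $s$, the fiber of $b$ through $s$ is a connected submanifold $C$ with tangent spaces $\ker\nu_{\Betti}$. So $C$ is a complex submanifold of dimension $\dim S-r(\nu)$. Let $Y$ be the smooth locus of its Zariski closure. None of the sets making up $\Sigma$ contains $C$. By Baire's theorem, we may therefore move $s$ within $C$ and assume that $s\in Y\setminus\Sigma$. Take a chart $U'\subseteq U\cap Y$ of $Y$ containing $s$, and shrink $C$ so that $C\subseteq U'$. Proposition~\ref{PropCodim} gives
\begin{equation}\label{EqLower}
\dim Y\ge\dim S-r(\nu)+\frac12\dim_\BQ V_Y .
\end{equation}

By Lemma~\ref{LemmaFixedPart}, the normalizer of $\bH_Y$ in $\GL(E)$ is a $\BQ$-group through which $h_s$ factors. So it contains $\bG$, and $N:=\bH_Y\cap\bG$ is normal in $\bG$. By the same lemma, $\widetilde\varphi_{/N}$ is constant on $U'$. As $\widetilde\varphi_{/N}$ has maximal rank at $s$, this gives
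\begin{equation}\label{EqUpper}
\dim Y\le\dim S-\dim\varphi_{/N}(S).
\end{equation}
Since $V\cap N\subseteq V_Y$, the inequalities \eqref{EqLower} and \eqref{EqUpper} yield $r(\nu)\ge\dim\varphi_{/N}(S)+\frac12\dim_\BQ(V\cap N)$.
\end{proof}

\subsection{The locus of complex flat sections}
Consider the affine bundle
\[
q\colon T:=\{x\in\sF^0:\ \epsilon(x)=1\}\longrightarrow S .
\]
Over a chart $U$, it is the set of $(s,a)\in U\times A_\BC$ with $a\in F^0_s$. The fibers of the holomorphic map $\beta(s,a):=a$ are the sets $U_a$. Define
\[
T(t):=\{x\in T:\ \dim_x\beta^{-1}(\beta(x))\ge t\}.
\]
This does not depend on the charts. The set $q(T(t))$ consists exactly of the points satisfying condition (b) of Theorem~\ref{ThmDescription}.

The fiber dimension of a holomorphic map is upper semi-continuous, so $T(t)$ is closed in $T$. By \eqref{EqStrataLocal}, $S^{\Betti}(t)$ is the preimage of $T(t)$ under the continuous section $s\mapsto(s,b(s))$. Thus, whether or not $S$ is smooth,
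\begin{equation}\label{EqClosed}
S^{\Betti}(t)\ \text{ is closed in the classical topology.}
\end{equation}

If $S$ is smooth, then $T$ is an algebraic variety by (H1). Moreover $\rd\beta$ is the expression, in a flat frame, of the algebraic $1$-form $\theta:=\nabla x$, where $x$ is the tautological section of $q^*\sE$. Call a smooth irreducible locally closed subvariety $M\subseteq T$ \emph{$t$-foliated} if the kernel of $\theta$ on the tangent spaces of $M$ has constant dimension $\ge t$.

\begin{lemma}\label{LemmaTt}
Assume that $S$ is smooth. Then $T(t)$ is the Zariski closure of the union of all $t$-foliated subvarieties. In particular, it is Zariski closed in $T$.
\end{lemma}
\begin{proof}
By the constant rank theorem, $T(t)$ contains every $t$-foliated subvariety. Being closed, it also contains the Zariski closure of each of them. So it suffices to show that each irreducible component of the Zariski closure of $T(t)$ has a $t$-foliated Zariski open dense subset.

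In such a component, choose a smooth Zariski open dense subset $M$ which meets no other component and on whose tangent spaces $\theta$ has constant rank. There is a point $x\in M\cap T(t)$. The fiber of $\beta$ through $x$ has an irreducible component of dimension $\ge t$ containing $x$. This component lies in $T(t)$, so near $x$ it lies in $M$. Hence $\beta|_M$ has a fiber of dimension $\ge t$. Since $\beta|_M$ has constant rank, $M$ is $t$-foliated.
\end{proof}

\subsection{The Betti strata}
\begin{proof}[Proof of Theorem~\ref{ThmDescription}]
(a)$\Rightarrow$(b). Take $a=b(s)$ and use \eqref{EqStrataLocal}.

(b)$\Rightarrow$(c). Choose an irreducible component of $U_a$ through $s$ of dimension $\ge t$, and let $C$ be its regular locus, which is connected. Let $Y$ be the smooth locus of the Zariski closure of $C$. Then $s$ lies in the closure of $Y$. Shrink $C$ so that it lies in a chart of $Y$ contained in $U$. Proposition~\ref{PropCodim} gives $\dim Y-\frac12\dim_\BQ V_Y\ge\dim C\ge t$.

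(c)$\Rightarrow$(a). By Lemma~\ref{LemmaFixedPart} and \eqref{EqReflection}, the Betti map sends each chart of $Y$ into a translate of $V_{Y,\BR}$. On the dense open subset of $Y$ where its rank is maximal, its fibers therefore have real dimension at least $2\dim Y-\dim_\BQ V_Y\ge2t$. So $S^{\Betti}(t)$ contains a dense subset of $Y$. By \eqref{EqClosed} it contains the closure of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmStrata}]
Assume first that $S$ is smooth. By Theorem~\ref{ThmDescription},
\begin{equation}\label{EqProjection}
S^{\Betti}(t)=q(T(t)).
\end{equation}
This set is constructible by Lemma~\ref{LemmaTt} and Chevalley's theorem on images, and it is closed by \eqref{EqClosed}. The classical and Zariski closures of a constructible set agree. So $S^{\Betti}(t)$ is Zariski closed.

In general, let $S_1\subseteq S$ be Zariski open, with complement $S_2$, and restrict $\nu$ to both. An irreducible analytic germ in $S$ either lies in $S_2$ or meets $S_1$ in a dense subset. Together with \eqref{EqStrataLocal} and \eqref{EqClosed}, this gives
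\begin{equation}\label{EqDevissage}
S^{\Betti}(t)=\overline{S_1^{\Betti}(t)}\ \cup\ S_2^{\Betti}(t).
\end{equation}
Take $S_1$ to be the smooth locus. The first term is then the closure of a constructible set, and the second is Zariski closed by induction on $\dim S$.
\end{proof}

\begin{rmk}
Let $S$ be smooth and irreducible. On a dense open subset, the fibers of $b$ have dimension exactly $\dim S-r(\nu)$. So \eqref{EqClosed} also gives $r(\nu)=\dim S-\max\{t: S^{\Betti}(t)=S\}$.
\end{rmk}

\section{Application to the arithmetic situation}\label{SectionArithmetic}
We close with a consequence of \eqref{EqProjection}. Let $k\subseteq\BC$ be a number field. Let $X\to S$ be a smooth projective morphism and let $Z$ be a family of homologically trivial cycles of codimension $n$ in its fibers, all defined over $k$. Let $\nu$ be the normal function given by the Abel--Jacobi classes of the $Z_s$. The Betti map does not change when $\BV_\BZ$ is enlarged. So, if the cycles are primitive, it does not matter whether we use primitive or full cohomology.

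The following statement is \cite[Conj.~7.1]{GZ2}. For the Gross--Schoen and Ceresa cycles and $t=1$, it was proved in \cite{GZ1} by means of a volume identity.

\begin{cor}\label{CorRationality}
For every $t\ge0$, the subvariety $S^{\Betti}(t)$ is defined over $k$.
\end{cor}
\begin{proof}
By \eqref{EqDevissage} and induction on the dimension, we may replace $S$ by any Zariski open dense $k$-subvariety. So we may assume that $S$ is smooth, that the support $|Z|$ has codimension $n$ in each fiber, and that $X\setminus|Z|$ is the complement of a relative normal crossing divisor in a smooth projective $S$-scheme defined over $k$.

The fiber $\BE_{\BQ,s}$ is obtained by pulling back the exact sequence
\[
0\to H^{2n-1}(X_s,\BQ(n))\to H^{2n-1}(X_s\setminus|Z|_s,\BQ(n))\to H^{2n}_{|Z|_s}(X_s,\BQ(n))\to H^{2n}(X_s,\BQ(n))
\]
along the class of $Z_s$ in the cohomology with supports. The same construction in relative algebraic de Rham cohomology gives a model of $(\sE,\nabla,\sF^0,\epsilon)$ over $k$. The Gauss--Manin connection has regular singularities \cite[II.7]{De1}, so this model induces the algebraic structure of (H1).

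Hence $T$, $q$ and $\theta$ are defined over $k$, and $\Aut(\BC/k)$ permutes the $t$-foliated subvarieties of $T$. By Lemma~\ref{LemmaTt} it preserves $T(t)$. By \eqref{EqProjection} it preserves the Zariski closed set $S^{\Betti}(t)$, which is therefore defined over $k$.
\end{proof}

\begin{thebibliography}{BCFN}

\bibitem[An]{An} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem[ACZ]{ACZ} Y.~Andr\'e, P.~Corvaja, and U.~Zannier, \emph{The Betti map associated to a section of an abelian scheme} (with an appendix by Z.~Gao), Invent. Math. \textbf{222} (2020), 161--202.

\bibitem[Ax]{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem[BBKT]{BBKT} B.~Bakker, Y.~Brunebarbe, B.~Klingler, and J.~Tsimerman, \emph{Definability of mixed period maps}, J. Eur. Math. Soc. \textbf{26} (2024).

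\bibitem[BBT]{BBT} B.~Bakker, Y.~Brunebarbe, and J.~Tsimerman, \emph{Quasiprojectivity of images of mixed period maps}, J. Reine Angew. Math. \textbf{804} (2023).

\bibitem[BT]{BT} B.~Bakker and J.~Tsimerman, \emph{Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture}, arXiv:2208.05182.

\bibitem[BU]{BU} G.~Baldi and D.~Urbanik, \emph{Effective atypical intersections and applications to orbit closures}, arXiv:2406.16628.

\bibitem[BCFN]{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo, \emph{A differential approach to Ax--Schanuel,~I}, arXiv:2102.03384.

\bibitem[Ch1]{Ch1} K.~C.~T.~Chiu, \emph{Ax--Schanuel for variations of mixed Hodge structures}, arXiv:2101.10968.

\bibitem[Ch2]{Ch2} K.~C.~T.~Chiu, \emph{Ax--Schanuel with derivatives for mixed period mappings}, arXiv:2110.03489.

\bibitem[De1]{De1} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

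\bibitem[De2]{De2} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[De3]{De3} P.~Deligne, \emph{Hodge cycles on abelian varieties}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982, 9--100.

\bibitem[Ga1]{Ga1} Z.~Gao, \emph{Mixed Ax--Schanuel for the universal abelian varieties and some applications}, Compos. Math. \textbf{156} (2020); arXiv:1806.01408.

\bibitem[Ga2]{Ga2} Z.~Gao, \emph{Generic rank of Betti map and unlikely intersections}, Compos. Math. \textbf{156} (2020); arXiv:1810.12929.

\bibitem[GK]{GK} Z.~Gao and B.~Klingler, \emph{The Ax--Schanuel conjecture for variations of mixed Hodge structures}, Math. Ann. \textbf{388} (2024); arXiv:2101.10938.

\bibitem[GZ1]{GZ1} Z.~Gao and S.-W.~Zhang, \emph{Heights of Ceresa and Gross--Schoen cycles}, arXiv:2407.01304.

\bibitem[GZ2]{GZ2} Z.~Gao and S.-W.~Zhang, \emph{Rank of normal functions and Betti strata}, arXiv:2601.11805.

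\bibitem[Ha]{Ha} R.~Hain, \emph{The rank of the normal functions of the Ceresa and Gross--Schoen cycles}, Forum Math. Sigma \textbf{13} (2025), e141.

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. Res. Inst. Math. Sci. \textbf{22} (1986), 991--1024.

\bibitem[KO]{KO} B.~Klingler and A.~Otwinowska, \emph{On the closure of the Hodge locus of positive period dimension}, Invent. Math. \textbf{225} (2021), 857--883.

\bibitem[ND]{ND} K.-H.~Nguyen-Dang, \emph{Torsion, Betti rank, and small points in semiabelian schemes}, arXiv:2609.14927.

\bibitem[Sc]{Sc} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[SZ]{SZ} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure. I}, Invent. Math. \textbf{80} (1985), 489--542.

\end{thebibliography}

\end{document}
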